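\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\title{Furstenberg's conjecture for automatic Laurent series\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\footnotesize\textbf{Abstract}: A conjecture of H. Furstenberg predicts that an irrational real number whose expansion in one base is automatic contains every block of digits in any multiplicatively independent base. Mahler's method shows only that the second expansion is not automatic. We study this prediction for Laurent series over a finite field of characteristic $p$ whose coefficients form a $d$-automatic sequence, with $p\nmid d$. When the sequence is uniformly recurrent and not periodic, we prove it in every base which is not a monomial, up to one necessary exception: the digits may satisfy a linear relation along an arithmetic progression. More precisely, the orbit closure is a finite union of cosets of closed subgroups. For instance, the binomial transform of the Thue--Morse sequence modulo any odd prime contains every finite word. Without any recurrence assumption, we prove that an irrational $d$-automatic series has exponential block complexity in every base prime to $T$. The conditions on $d$ and on the base cannot be removed from this last statement.}

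\section{Introduction}

Let $q$ be a power of a prime $p$. We set $A=\F_q[T]$, $K=\F_q(T)$ and $K_\infty=\F_q((1/T))$. Let $g\in A$ have degree $D\geq 1$. Every $\xi\in K_\infty$ has a unique expansion in base $g$,
$$\xi=\lfloor\xi\rfloor+\sum_{N\geq 0}\varepsilon_N\,g^{-N-1},\qquad \lfloor\xi\rfloor,\ \varepsilon_N\in A,\quad \deg\varepsilon_N<D.$$
We let $\PP_g(\xi,n)$ denote the number of distinct blocks $(\varepsilon_N,\ldots,\varepsilon_{N+n-1})$. We say that $\xi$ is \emph{disjunctive} in base $g$ if every block of digits occurs. Equivalently, the closure $Y_g(\xi)$ of the orbit $\{g^N\xi\}_{N\geq0}$ in the compact group $\TT=K_\infty/A$ is the whole group.

Let $d\geq2$. A sequence $a$ with values in $\F_q$ is \emph{$d$-automatic} if
\begin{equation}\label{auto}
a(n)=\tau(s(n)),\qquad n\geq 0,
\end{equation}
where $s$ is a fixed point of a substitution $\sigma$ of constant length $d$ on a finite alphabet $\mathcal S$, and $\tau$ is a map from $\mathcal S$ to $\F_q$ (see \cite{AS}). We then say that any series in $A+\sum_{n\geq0}a(n)T^{-n-1}$ is $d$-automatic. Up to a polynomial, such a series is the value at $1/T$ of a $d$-Mahler function. A sequence is \emph{uniformly recurrent} if each of its blocks occurs with bounded gaps. This holds for \eqref{auto} as soon as $\sigma$ is primitive.

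For real numbers, H. Furstenberg \cite{Fu} conjectured that the dimensions of the orbit closures of an irrational number under two multiplicatively independent integers add up to at least $1$. An automatic sequence has only $O(n)$ blocks of length $n$. Hence an irrational number which is automatic in one base should be disjunctive in the other. This problem motivated the development of Mahler's method in several variables by B. Adamczewski and C. Faverjon \cite{AF}, which gives the following result.

\begin{thm}[B. Adamczewski, C. Faverjon]\label{AF}
No irrational real number has automatic expansions in two multiplicatively independent bases.
\end{thm}

In characteristic $p$, even this statement fails. The $p$-automatic series are the algebraic ones \cite{Ch}, and their expansions are automatic in every base $g$ \cite[Theorem 6.6]{SS}. G. Fernandes \cite{Fe} showed that algebraic irrational functions are precisely the obstruction to the lifting theorem of Mahler's method over function fields. She also showed that no $d$-Mahler function is of this kind when $p\nmid d$. Our main result is that, under the same condition $p\nmid d$, one can reach Furstenberg's prediction itself.

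\begin{thm}\label{main}
Let $p\nmid d$. Let $a$ be a sequence in $\F_q$ having the same blocks as some uniformly recurrent, non-periodic, $d$-automatic sequence, and set $\xi=\sum_{n\geq0}a(n)T^{-n-1}$. Let $g\in A$ have at least two non-zero coefficients.

Then $Y_g(\xi)$ is the union of a finite set and of finitely many (at least one) cosets of infinite closed subgroups of $\TT$, each subgroup being stable under a power of $T$. Moreover, exactly one of the following holds.
\begin{enumerate}
\item The series $\xi$ is disjunctive in base $g$.
\item For some $n$, a non-zero $\F_p$-linear form vanishes at $(\varepsilon_N,\ldots,\varepsilon_{N+n-1})$ for all $N$ in an infinite arithmetic progression.
\end{enumerate}
\end{thm}

The second case has no real counterpart, since every proper closed subgroup of $\mathbb R/\Z$ is finite. It occurs, for example, when $\xi$ is a $p$-th power. It can often be excluded by inspection. Let $m_g$ be the greatest common divisor of the differences of the exponents occurring in $g$, and let $m_\sigma=\gcd\{n:\ s(n)=s(0)\}$.

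\begin{cor}\label{criterion}
Let $q=p$, and let $a$ be a non-periodic sequence given by \eqref{auto} with $\sigma$ primitive. Let $g\in A$ have at least two non-zero coefficients. If $p\,m_g$ is prime to $d\,m_\sigma$, then $\sum_{n\geq0}a(n)T^{-n-1}$ is disjunctive in base $g$.
\end{cor}

This applies to the Thue--Morse, Rudin--Shapiro and paperfolding series in every odd characteristic. Our second theorem covers all automatic series, including very sparse ones such as $\sum_i T^{-d^i}$.

\begin{thm}\label{entropy}
Let $p\nmid d$, let $\xi\in K_\infty\setminus K$ be $d$-automatic, and let $g\in A$ be non-constant with $g(0)\neq0$. Then there exists $c>1$ such that $\PP_g(\xi,n)\geq c^n$ for all $n\geq1$.
\end{thm}

We deduce a strong form of the analogue of Theorem \ref{AF} for the bases $T$ and $g$.

\begin{cor}\label{cobham}
Let $d$ and $g$ be as in Theorem \ref{entropy}, and let $\xi_1,\ldots,\xi_r$ be $d$-automatic series. An element of $K[\xi_1,\ldots,\xi_r]$ whose expansion in base $g$ has zero entropy (for example, is automatic or morphic) belongs to $K$.
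\end{cor}

Let us compare these statements with earlier work. Over $\mathbb R$, the theorems of P. Shmerkin \cite{Sh} and M. Wu \cite{Wu} give Furstenberg's conjecture outside a set of dimension zero. M. Hochman \cite{Ho} recently proved that there exist irrational numbers of minimal complexity in one base and maximal complexity in another. These results do not apply to a prescribed number. As far as we know, no automatic real number has been shown to have positive entropy in an independent base.

In characteristic $p$, multiplication by $g$ is a linear cellular automaton. The identity $g(T)^Q=g(T^Q)$, for $Q$ a power of $q$, is the classical tool for studying its action on measures, as in the work of D. Lind \cite{Li} and of M. Pivato and R. Yassawi \cite{PY}. Rigidity theorems for positive entropy are due to B. Host, A. Maass and S. Mart\'inez \cite{HMM}. On the other hand, there are many closed sets invariant under both $T$ and $g$ \cite{Ei}. E. Rowland and R. Yassawi \cite{RY} obtain such sets, of small complexity, from $p$-automatic initial conditions. Our results show the opposite behaviour when $p\nmid d$. We stress that the first base is always $T$, and that we prove nothing about frequencies of blocks or about real numbers.

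The proof of Theorem \ref{main} uses exponents $N=Q_0+\cdots+Q_r$, with each $Q_j$ a power of $q$. Then $g^N\xi$ is a short linear combination of shifts of $a$. We control the last base-$d$ digits of the $Q_j$, but not the states reached by the automaton on reading them. A category argument allows us to replace $Q_0$ by a free parameter, and an independence lemma then lets us change the states of selected terms one at a time. The resulting sums fill a coset of a subgroup.

Theorem \ref{main} is proved in Section \ref{s2} and Theorem \ref{entropy} in Section \ref{s3}. The corollaries are deduced in Section \ref{s4}. Section \ref{s5} gives applications and shows that the hypotheses of Theorem \ref{entropy} are needed.

\section{Proof of Theorem \ref{main}}\label{s2}

In Sections \ref{s2} to \ref{s4} we assume that $p\nmid d$. For a sequence $x$ indexed by $\mathbb N$ or $\Z$, we set $[x]=\sum_{n\geq0}x(n)T^{-n-1}\in\TT$. Then $T[x]=[Sx]$, where $S$ is the shift. We define $W_n:\TT\to\F_q^n$ by $W_n([x])=(x(0),\ldots,x(n-1))$. The block $(\varepsilon_N,\ldots,\varepsilon_{N+n-1})$ corresponds to $W_{Dn}(g^N\xi)$ under a linear bijection independent of $N$. Hence, writing $Y=Y_g(\xi)$,
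\begin{equation}\label{count}
\PP_g(\xi,n)=|W_{Dn}(Y)|.
\end{equation}
We write $g=\sum_kg_kT^k$, $\K=\{k:\ g_k\neq0\}$ and $\K^+=\K\setminus\{0\}$. We let $k_-<k_\circ$ be the two smallest elements of $\K$, and we set $k_*=\min\K^+$.

\subsection{Finite extensions of an odometer}

Let $\Z_d=\varprojlim\Z/d^j\Z$ and $\Omega=\Z_d\times\Z/m\Z$, where $m$ is prime to $d$ and will be chosen below. The group $\Z$ is dense in $\Omega$. Multiplication by a non-zero integer is a local homeomorphism of $\Omega$. Hence an integer matrix with linearly independent rows defines an open map between powers of $\Omega$. As $q$ is prime to $d$, the closure of the group it generates is open in $\Z_d^\times$. It follows that the set $U$ of limit points of $(q^i)_{i\geq0}$ is open in $\Omega$.

We let $S$ act on $\F_q^\Z\times\Omega$ by the shift and by translation by $1$, and we let $\pi$ be the projection to $\Omega$. For a point $x$ of this space, $[x]$ refers to its first component. A \emph{cover} is a non-empty closed set $Z$ with $SZ=Z$ whose fibres $Z_\omega=Z\cap\pi^{-1}(\omega)$ have bounded cardinality. A minimal cover is \emph{reduced} if every locally constant function on it which is invariant under a power of $S$ is constant on the fibres of $\pi$. The next lemma is a variant of the description of substitution systems by F. M. Dekking \cite{De}.

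\begin{lem}\label{cover}
Let $a$ be given by \eqref{auto} and extended to $\Z$ in any way. For a suitable $m$, the set $X$ of limit points of $(S^na,n)$, $n\to+\infty$, is a cover with finitely many minimal subsets, all reduced. If $a$ is uniformly recurrent, then $X$ is minimal. If $\sigma$ is primitive, we may take $m$ dividing $m_\sigma$.
\end{lem}

\begin{proof}
For $n\geq d^j$, the restriction of $S^na$ to $[-d^j,d^j]$ is determined by $n\bmod d^j$ and three consecutive letters of $s$. So the fibres of $X$ have at most $|\mathcal S|^3$ points. Every minimal subset projects onto $\Omega$, so there are finitely many of them.

Let $X'$ be the cover obtained for $m=1$. Suppose that $\Z/\nu\Z$ is a factor of a minimal subset of $X'$, and let $\nu'$ be the largest divisor of $\nu$ prime to $d$. This subset maps onto $\Z_d\times\Z/\nu'\Z$, so $\nu'\leq|\mathcal S|^3$. We let $m$ be the least common multiple of all such $\nu'$.

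Let $Z\subset X$ be minimal, with image $Z'\subset X'$. Let $\varphi$ be a locally constant function on $Z$ invariant under $S^L$, where we may assume that $m\mid L$. The $S^L$-minimal subsets of $Z'$ are the fibres of a factor map $Z'\to\Z/\nu\Z$. By our choice of $m$, the group $\Z/\nu\Z$ is also a quotient of $\Omega$. By minimality, the two resulting maps $Z\to\Z/\nu\Z$ differ by a constant. Thus each fibre of $Z$ lies in one $S^L$-minimal set, on which $\varphi$ is constant. So $Z$ is reduced.

The product of a minimal subshift with $\Omega$ is a union of minimal sets, namely the translates of any one of them. If $a$ is uniformly recurrent, we extend it to a point of a minimal subshift. Then $X$ and $X'$ are minimal and contain $(a,0)$. Finally, suppose that $\sigma$ is primitive and that $s(n)=s(0)$. The points $(S^ia,i)$ of $X'$ with $i=\lfloor d^j/2\rfloor$ and $i=nd^j+\lfloor d^j/2\rfloor$ become arbitrarily close as $j$ grows. Hence every $\nu$ as above divides $nd^j$ for large $j$, and $m$ divides $n$.
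\end{proof}

Let $Z$ be a cover. By compactness, the set of restrictions to $[-n,n]$ of the points of $Z_\omega$ can only shrink when $\omega$ is slightly moved. This finite set is therefore locally constant on a dense open subset of $\Omega$. We say that $\omega$ is \emph{regular} for $Z$ if it lies in this open subset for every $n$. The regular points form a residual set, invariant under $\Z$. We use the same definition for a compact set of finite tuples of sequences lying over $\Omega$. If $Z$ is minimal, the union of its regular fibres is invariant, hence dense.

A \emph{chart} of $Z$ is a pair $(C,n)$, where $C$ is a coset of an open subgroup of $\Omega$, with two properties. First, the set $B$ of restrictions of $Z_\omega$ to $[-n,n]$ is the same for all $\omega\in C$. Second, restriction is injective on $Z_\omega$ for every regular $\omega\in C$.

Every regular point $\omega_0$ lies in a chart $(C,n)$, for all large $n$ and then all small $C$. Indeed, choose $n$ so that restriction is injective on $Z_{\omega_0}$, and $C$ so that the first property holds. Every orbit of $\Z$ meets $C$, so every fibre has at least $|Z_{\omega_0}|$ points. Thus all regular fibres have the same cardinality, which gives the second property.

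If $(C,n)$ is a chart and $t$ is an integer with $C+t=C$, the bijection $S^t:Z_\omega\to Z_{\omega+t}$ induces a permutation $\rho_t(\omega)$ of $B$ for every regular $\omega\in C$. The map $\rho_t$ is locally constant on the set of regular points of $C$.

\subsection{An independence lemma}

The next lemma says that covers whose singularities do not meet are independent. It can be seen as a topological relative of the uniformity theorem of J. Byszewski, J. Konieczny and C. M\"ullner \cite{BKM}, which we do not use.

\begin{lem}\label{indep}
For every reduced minimal cover $Z_0$, there is a countable set $\Delta\subset\Omega$ with the following property. Let $Z_1,\ldots,Z_\ell$ be covers, let $t_0,\ldots,t_\ell$ be positive integers, and let $e_0,\ldots,e_\ell\in\Omega$. Let $J$ be a non-empty compact set of tuples
$$(y,x_0,\ldots,x_\ell)\in\Omega\times Z_0\times\cdots\times Z_\ell,\qquad\pi(x_i)=t_iy+e_i,$$
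which is mapped onto itself by $(y,(x_i))\mapsto(y+1,(S^{t_i}x_i))$. Assume that, whenever $t_0y+e_0\in\Delta$, the point $t_iy+e_i$ is regular for $Z_i$ for all $i\geq1$.

Then, for $y$ in a residual set, a tuple of $J$ above $y$ remains in $J$ when $x_0$ is replaced by any point of the same fibre of $Z_0$.
\end{lem}

\begin{proof}
Consider a chart $(C,n)$ of $Z_0$, an integer $t$ with $C+t=C$, and an equivalence relation $\sim$ on the corresponding set $B$. For regular $\omega\in C$, let $\bar\rho(\omega):B\to B/{\sim}$ be the composition of $\rho_t(\omega)$ with the quotient map. If $\bar\rho$ does not extend to a locally constant map on $C$, we choose a point of $C$ in no neighbourhood of which $\bar\rho$ is constant. We let $\Delta$ be the countable set of all points so chosen.

Let $y_0$ be regular for $J$ and such that each $t_iy_0+e_i$ is regular for $Z_i$. These points $y_0$ form a residual set. Choose $n$ and $C=y_0+M\Omega$ such that each $(t_iC+e_i,n)$ is a chart of $Z_i$, with set of restrictions $B_i$. We also require that the set $\Sigma\subset B_0\times\cdots\times B_\ell$ of restrictions of the fibre $J_y$ be the same for all $y\in C$.

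Let $C^*$ be the dense set of $y\in C$ for which all $t_iy+e_i$ are regular. For $y\in C^*$, the permutations $\rho^{(i)}(y)=\rho_{t_iM}(t_iy+e_i)$ of the $B_i$ jointly preserve $\Sigma$. For $b\in B_0$, let $\Sigma_b\subset B_1\times\cdots\times B_\ell$ be the slice of $\Sigma$ at $b$, and write $b\sim b'$ if $\Sigma_b=\Sigma_{b'}$. We have
$$\Sigma_{\rho^{(0)}(y)b}=\bigl(\rho^{(1)}(y),\ldots,\rho^{(\ell)}(y)\bigr)\,\Sigma_b .$$
So $\rho^{(0)}(y)$ induces a permutation of $B_0/{\sim}$, which is determined by the $\rho^{(i)}(y)$ with $i\geq1$.

Set $C_0=t_0C+e_0$ and $t=t_0M$. We claim that the associated map $\bar\rho$ extends to a locally constant map on $C_0$. Otherwise, the point chosen above has the form $\delta=t_0y_1+e_0$ with $y_1\in C$. By assumption, the $\rho^{(i)}$ with $i\geq1$ are constant on $C^*$ near $y_1$. As $y\mapsto t_0y+e_0$ is open, $\bar\rho$ is constant on a dense subset of a neighbourhood of $\delta$. It is then constant on all regular points of this neighbourhood, a contradiction.

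For $x\in Z_0$ above $C_0$, let $\varphi(x)\in B_0/{\sim}$ be the class of its restriction to $[-n,n]$. The identity $\varphi(S^tx)=\bar\rho(\pi x)\,\varphi(x)$ holds on regular fibres, hence everywhere above $C_0$ by density. The locally constant map $\bar\rho$ is invariant under translation by $tP$ for some $P\geq1$. Therefore $\varphi$ is invariant under $S^{tP\,|B_0|!}$. We extend $\varphi$ by a constant to $Z_0$. Since $Z_0$ is reduced, $\varphi$ is constant on fibres. Thus $\sim$ has a single class, that is, all slices $\Sigma_b$ are equal. As restriction is injective above $y_0$, the lemma follows.
\end{proof}

\subsection{Limit points along powers of $q$}

The next two subsections serve for both theorems, so we work under the following assumption.

\begin{enumerate}
\item[$(*)$] We have $\xi=[x^*]$, where $x^*\in\F_q^\Z\times\Omega$ and $\pi(x^*)=0$. We are given a cover $X$ with finitely many minimal subsets, all reduced, and a set $\mathcal Q$ of powers of $q$ whose set of limit points is $U$. For each $k\in\K^+$, every limit point of $(S^{kQ}x^*)_{Q\in\mathcal Q}$ lies in a minimal subset of $X$.
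\end{enumerate}

We speak of the \emph{minimal case} if moreover $X$ is minimal and contains $x^*$. This is the situation of Theorem \ref{main}. Indeed, by Lemma \ref{cover}, the sequence $a$ is the right half of a point $x^*$ of a reduced minimal cover. We translate the second coordinate to get $\pi(x^*)=0$, and we let $\mathcal Q$ consist of all powers of $q$.

For $\kappa=(\kappa_0,\ldots,\kappa_r)\in\K^{r+1}$ and $h=(h_0,\ldots,h_r)\in\Omega^{r+1}$, we set $g_\kappa=\prod_jg_{\kappa_j}$ and $\kappa\cdot h=\sum_j\kappa_jh_j$. If $\mathbf Q=(Q_0,\ldots,Q_r)$ consists of powers of $q$, then
\begin{equation}\label{frob}
g^{Q_0+\cdots+Q_r}=\sum_{\kappa\in\K^{r+1}}g_\kappa T^{\kappa\cdot\mathbf Q}.
\end{equation}
We say that $\kappa$ is \emph{isolated} if $\kappa_0\neq0$, $(\kappa_1,\ldots,\kappa_r)\neq0$, and no other non-zero element of $\K^{r+1}$ is proportional to $\kappa$.

\begin{lem}\label{limits}
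Assume $(*)$. There exist a non-empty open set $C\subset U$ and minimal sets $Z_k\subset X$, $k\in\K^+$, with $Z_k$ containing a limit point of $(S^{kQ}x^*)_{Q\in\mathcal Q}$, such that the following holds for every $r\geq1$. To each $h\in C\times U^r$ one can attach $\eta(h)\in\TT$, depending only on $h_1,\ldots,h_r$, with these properties.
\begin{enumerate}
\item[(i)] There are points $x_\kappa\in Z_{\kappa_0}$, for $\kappa_0\neq0$, such that $\pi(x_\kappa)=\kappa\cdot h$ and
\begin{equation}\label{inY}
\eta(h)+\sum_{\kappa_0\neq0}g_\kappa[x_\kappa]\in Y.
\end{equation}
\item[(ii)] For $h$ in a dense subset of $C\times U^r$, these points can be chosen so that \eqref{inY} remains true when the $x_\kappa$ with $\kappa$ isolated are replaced by arbitrary points of the same fibres of $Z_{\kappa_0}$.
\item[(iii)] In the minimal case, $\eta(h)=\sum_{\kappa_0=0}g_\kappa[x_\kappa]$, where $x_\kappa\in X$, $\pi(x_\kappa)=\kappa\cdot h$, and $x_\kappa=x^*$ if $\kappa=0$.
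\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be the set of limit points of $(Q,(S^{kQ}x^*)_{k\in\K^+})$ for $Q\in\mathcal Q$. It projects onto $U$. Since $g^Q=g(T^Q)$, every $(y,(x_k))\in E$ satisfies
\begin{equation}\label{first}
g_0\xi+\sum_{k\in\K^+}g_k[x_k]\in Y.
\end{equation}
By $(*)$, the set $E$ is a finite union of compact sets $E\cap(\Omega\times\prod_kZ_k)$, with each $Z_k$ minimal. One of them, say $E'$, has a projection with non-empty interior. In this interior we choose a point $y_0$ which is regular for $E'$ and such that each $ky_0$ is regular for $Z_k$. We then choose $n$ and a coset $C\ni y_0$ such that each $(kC,n)$ is a chart of $Z_k$, and such that the set of restrictions of $E'_y$ to $[-n,n]$ is the same for all $y\in C$. Let $(b_k)$ be one of these restrictions.

Let $\mathcal X$ be the closure of the set of all $(y,(x_k))$ such that, for each $k$, we have $x_k\in Z_k$, $\pi(x_k)=ky$, and $ky$ is regular for $Z_k$. It is invariant under $(y,(x_k))\mapsto(y+1,(S^kx_k))$. Let $\mathcal O$ be the open and closed subset of $\mathcal X$ where $y\in C$ and each $x_k$ restricts to $b_k$. If $y\in C$ and all $ky$ are regular, then $\mathcal O$ has exactly one point above $y$, and this point lies in $E'$. Taking closures, we find that $\mathcal O\subset E$ and that $\mathcal O$ projects onto $C$.

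Now let $h_1,\ldots,h_r\in U$, and let $(Q_1,\ldots,Q_r)$ be a sequence of tuples of powers of $q$ converging to $(h_1,\ldots,h_r)$. Consider the compact sets
$$\Bigl\{\Bigl(y,\ (x_k)_k,\ \bigl(S^{\kappa_1Q_1+\cdots+\kappa_rQ_r}x_{\kappa_0}\bigr)_{\kappa_0\neq0}\Bigr):\ (y,(x_k))\in\mathcal X\Bigr\}.$$
Along a subsequence, they converge to a compact set $J$ in the Hausdorff metric. Along a further subsequence, the points $S^{\kappa_1Q_1+\cdots+\kappa_rQ_r}x^*$ converge, so that $g_0\,g^{Q_1+\cdots+Q_r}\xi$ tends to a limit $\eta(h)$. This gives (iii).

The set $J$ projects onto $\mathcal X$ and inherits its invariance. We multiply \eqref{first} by $g^{Q_1+\cdots+Q_r}$ and pass to the limit, using that $\mathcal O$ is open in $\mathcal X$. This shows that every point $(y,(x_k),(x_\kappa))$ of $J$ above $\mathcal O$ satisfies \eqref{inY}. Taking $y=h_0$, we get (i).

Let $\kappa$ be isolated. We apply Lemma \ref{indep} to $J$, with $x_\kappa$ as the distinguished coordinate. Any other coordinate lies above $\kappa'\cdot h$, where $h_0=y$, for some vector $\kappa'$ which is not proportional to $\kappa$. (For the coordinate $x_k$, we take $\kappa'=(k,0,\ldots,0)$.) If $\kappa\cdot h=\delta\in\Delta$, then
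$$\kappa_0\,(\kappa'\cdot h)=\kappa_0'\,\delta+(\kappa_0\kappa'-\kappa_0'\kappa)\cdot h .$$
The last term is a non-zero linear form in $h_1,\ldots,h_r$ alone. The image under multiplication by $\kappa_0$ of the set of non-regular points of a cover is meagre, and $\Delta$ is countable. So the hypothesis of Lemma \ref{indep} holds for $(h_1,\ldots,h_r)$ in a residual set. For such a tuple and for $h_0$ in a residual set, we may change the isolated coordinates one after the other. This does not affect $(y,(x_k))\in\mathcal O$, and (ii) follows.
\end{proof}

\subsection{Construction of a coset}

Let $\G$ be the compact group $\F_q^\times\times\Omega$, written multiplicatively. For $k\in\K$ and $u\in U$, we set $\mu(k,u)=(g_k,ku)$. Let $\Gamma$ be the subgroup generated by the elements $\mu(k,u)\mu(k_-,u)^{-1}$. Those with $k=k_\circ$ form an open set, so $\Gamma$ is open. We fix $u_0\in C$ and set $\Lambda=\mu(k_-,u_0)^3\,\Gamma$. Let $H$ be the closed subgroup of $\TT$ generated by the elements
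$$\beta([x]-[x']),\qquad k\in\K^+,\quad x,x'\in Z_k,\quad\pi(x)=\pi(x'),\quad(\beta,\pi(x))\in\Lambda .$$

\begin{prop}\label{key}
Assume $(*)$ and let $n\geq1$. Then $W_n(Y)-W_n(Y)$ contains a coset of $W_n(H)$. In the minimal case, there exists $N$ such that
$$W_n(g^N\xi+H)\subset W_n(Y)$$
and $g^N$ is a sum of monomials $\beta T^i$ with $(\beta,i)\in\Lambda$.
\end{prop}

\begin{proof}
Here, regular means regular for all the $Z_k$. Let $F_k(\omega)$ be the set of the $W_n([x])$ with $x\in Z_k$ and $\pi(x)=\omega$. The group $V=W_n(H)$ is generated by the sets $\beta(F_k(\omega)-F_k(\omega))$ with $(\beta,\omega)\in\Lambda$. Let $V_0$ be the subgroup obtained from regular $\omega$ only.

Repeating each generator $p-1$ times, we find data
$$\ell_i\in\K^+,\qquad(\beta_i,\omega_i)\in\Lambda,\qquad v_i^0,v_i^1\in F_{\ell_i}(\omega_i)\qquad(1\leq i\leq R)$$
and an integer $R_0\leq R$ with the following properties, where $\delta_i=\beta_i(v_i^1-v_i^0)$. For $i\leq R_0$, the point $\omega_i$ is regular. The subset sums of $(\delta_i)_{i\leq R_0}$ fill $V_0$, and those of $(\delta_i)_{i>R_0}$ fill $V$.

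\medskip
\noindent\emph{Step 1: placing the special terms.} We claim that every $\gamma\in\Gamma$ is a finite product
\begin{equation}\label{block}
\gamma=\prod_j\mu(k_j,u_j),\qquad\text{with }\prod_j\mu(k_-,u_j)=1\text{ and some }k_j=k_\circ .
\end{equation}
Consider the subsemigroup of $\G\times\G$ generated by the elements $(\mu(k,u),(g_{k_-},u))$. It has non-empty interior, because $(u,u')\mapsto(k_\circ u+k_-u',u+u')$ is open. A subsemigroup of a compact group with non-empty interior is a group. So this semigroup contains $\Gamma\times\{1\}$, and each of its elements is the product of a generator with $k=k_\circ$ by another of its elements. This proves the claim.

We apply \eqref{block} to each of the elements
$$\gamma_i=(\beta_i,\omega_i)\bigl(\mu(\ell_i,u_0)\,\mu(D,u_0)\,\mu(k_*,u_0)\bigr)^{-1}\in\Gamma .$$
Let $\bar h\in C\times U^r$ consist of three copies of $u_0$, followed by the $R$ resulting blocks of elements $u_j$. Let $\kappa^{(i)}\in\K^{r+1}$ begin with $(\ell_i,D,k_*)$, have the entries $k_j$ on the $i$-th block, and have the entry $k_-$ on all other blocks. By construction,
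\begin{equation}\label{placed}
(g_{\kappa^{(i)}},\kappa^{(i)}\cdot\bar h)=(\beta_i,\omega_i),\qquad(g_\kappa,\kappa\cdot\bar h)\in\Lambda\quad\text{for all }\kappa\in\K^{r+1}.
\end{equation}
We call the $\kappa^{(i)}$ \emph{special}, and the other non-zero elements of $\K^{r+1}$ \emph{ordinary}.

\medskip
\noindent\emph{Step 2: making the ordinary terms regular.} Suppose that $\kappa=\sum_ic_i\kappa^{(i)}\in\K^{r+1}$ with $c_i\in\mathbb Q$, and set $c=\sum_ic_i$. Both $cD$ and $ck_*$ lie in $\K$. Hence either $c=1$, or $c=0$ and $k_-=0$. At a position of the $i$-th block where $\kappa^{(i)}$ has the entry $k_\circ$, the entry of $\kappa$ is thus $k_-+c_i(k_\circ-k_-)$. It lies in $\K$, so $c_i=0$ or $c_i\geq1$. Therefore $\kappa$ is zero or special. The same coordinates show that the special vectors are linearly independent.

Consequently, there is $z\in\Z^{r+1}$ which is orthogonal to all special vectors and to no ordinary one. We replace $\bar h$ by $\bar h+tz$, with $t\in\Omega$ small and in a suitable residual set. This preserves \eqref{placed}, and now $\kappa\cdot\bar h$ is regular for every ordinary $\kappa$.

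Let $\mathcal N\subset C\times U^r$ be a product neighbourhood of $\bar h$ on which all $(g_\kappa,\kappa\cdot h)$ remain in $\Lambda$. We also require the sets $F_k(\kappa\cdot h)$ to be constant on $\mathcal N$ when $\kappa$ is ordinary, and when $\kappa=\kappa^{(i)}$ with $i\leq R_0$. For these $\kappa$, each set $g_\kappa F_k(\kappa\cdot h)$ lies in a single coset of $V_0$.

\medskip
\noindent\emph{Step 3: a reference point.} Choose $y$ such that $(y,\bar h_1,\ldots,\bar h_r)\in\mathcal N$ and $\kappa\cdot(y,\bar h_1,\ldots,\bar h_r)$ is regular whenever $\kappa_0\neq0$. We shrink $\mathcal N$ in its last $r$ coordinates so that, for these $\kappa$, the sets $F_k(\kappa\cdot(y,h_1,\ldots,h_r))$ are constant. Lemma \ref{limits}(i) then provides $w'\in\F_q^n$ such that
\begin{equation}\label{ref}
W_n(Y)\ \text{ meets }\ W_n(\eta(h))+w'+V_0\qquad\text{for all }h\in\mathcal N.
\end{equation}

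\medskip
\noindent\emph{Step 4: varying the special terms.} Let $\theta_i\in\{0,1\}$ be given for $i>R_0$. The regular fibres are dense in $Z_{\ell_i}$, and $F_{\ell_i}$ is constant near a regular point. So the set $\{\omega:\ v_i^{\theta_i}\in F_{\ell_i}(\omega)\}$ has interior points arbitrarily close to $\omega_i$. The map $h\mapsto(\kappa^{(i)}\cdot h)_i$ is open. Hence there is a non-empty open subset of $\mathcal N$ on which $v_i^{\theta_i}\in F_{\ell_i}(\kappa^{(i)}\cdot h)$ for all $i>R_0$.

In this subset we choose $h$ satisfying Lemma \ref{limits}(ii). The special vectors are isolated, by Step 2. In \eqref{inY}, we may thus prescribe $W_n([x_{\kappa^{(i)}}])$ to be $v_i^{\theta_i}$ for $i>R_0$, and to be either of $v_i^0,v_i^1$ for each $i\leq R_0$. We obtain
\begin{equation}\label{cube}
W_n(\eta(h))+w+\sum_{i>R_0}\theta_i\delta_i+V_0\subset W_n(Y).
\end{equation}
Here $w=\sum_i\beta_iv_i^0+\sum_\kappa g_\kappa v_\kappa$, where the last sum is over the ordinary $\kappa$ with $\kappa_0\neq0$, and each $v_\kappa\in F_{\kappa_0}(\kappa\cdot\bar h)$ is fixed. The point $h$ depends on $(\theta_i)$, but $w$ does not. Subtracting \eqref{ref} from \eqref{cube}, we get $w-w'+V\subset W_n(Y)-W_n(Y)$.

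In the minimal case, Lemma \ref{limits}(iii) shows that $W_n(\eta(h))$ is constant modulo $V_0$ on $\mathcal N$. So \eqref{cube} gives $W_n(\eta(\bar h))+w+V\subset W_n(Y)$. Let $\mathbf Q$ be a tuple of powers of $q$ close enough to $\bar h$ that $F_k(\kappa\cdot\mathbf Q)\subset F_k(\kappa\cdot\bar h)$ and $(g_\kappa,\kappa\cdot\mathbf Q)\in\Lambda$ for all $\kappa$. Set $N=Q_0+\cdots+Q_r$. Comparing \eqref{frob} term by term with the definitions of $\eta(\bar h)$ and $w$, we see that $W_n(g^N\xi)$ lies in this coset of $V$.
\end{proof}

We now bound the size of $H$ from below. For $c\in A$ and $\zeta\in\TT$, let $\lambda_c(\zeta)$ be the trace to $\F_p$ of the coefficient of $T^{-1}$ in $c\zeta$. The $\lambda_c$ are all the continuous $\F_p$-linear forms on $\TT$, and $\lambda_c$ factors through $W_n$ if $\deg c<n$. We set $H^\perp=\{c\in A:\ \lambda_c(H)=0\}$, and we fix $M\geq1$ such that $\{1\}\times M\Omega\subset\Gamma$.

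\begin{lem}\label{size}
Let $x\in Z_k$ and $(\beta,\pi(x))\in\Lambda$.
\begin{enumerate}
\item[(i)] If $c\in H^\perp$, then the sequence $i\mapsto\lambda_c(\beta T^{Mi}[x])$ is periodic.
\item[(ii)] If the sequences in $Z_k$ are not periodic, then $\dim_{\F_p}W_n(H)\geq\lfloor n/M\rfloor$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Above $\pi(x)+M\Omega$, the function $x'\mapsto\lambda_c(\beta[x'])$ on $Z_k$ is continuous and constant on fibres. It is therefore a locally constant function of $\pi(x')$.

(ii) By minimality, $(x(n))_{n\geq0}$ is not ultimately periodic. So there is a monomial $c_0$ of degree less than $M$ such that $i\mapsto\lambda_{c_0}(\beta T^{Mi}[x])$ is not ultimately periodic. Suppose that $c_0f(T^M)\in H^\perp$ for some non-zero polynomial $f$ over $\F_p$. By (i), this sequence satisfies a linear recurrence over $\F_p$ with periodic right-hand side, and so is ultimately periodic. This contradiction shows that the forms $\lambda_{c_0T^{Mj}}$, $0\leq j<\lfloor n/M\rfloor$, are linearly independent on $H$.
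\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

We are in the minimal case, and $H$ is infinite by Lemma \ref{size}(ii). Let $\mathcal B$ be the $\F_p$-span of the monomials $\beta T^i$ with $i\geq0$ and $(\beta,i)\in\Gamma$. Let $\mathcal M$ be defined in the same way from $\Lambda$. Then $\mathcal B$ is a ring containing $\F_p[T^M]$, and $\mathcal M$, $H$ and $H^\perp$ are $\mathcal B$-modules. As submodules of $A$, the modules $\mathcal B$, $\mathcal M$ and $H^\perp$ are finitely generated over $\F_p[T^M]$.

We apply Lemma \ref{size}(i) to generators $c$ of $H^\perp$ and monomial generators $\beta T^i$ of $\mathcal M$, with $x=S^ix^*$. This gives a multiple $P$ of $M$ such that every $\lambda_c$, $c\in H^\perp$, vanishes on $(T^P-1)\mathcal M\xi$. Hence $(T^P-1)\mathcal M\xi\subset H$, and $\mathcal M\xi$ meets only finitely many cosets of $H$. One of the cosets given by Proposition \ref{key} therefore serves for infinitely many $n$. As $Y$ is closed, there exists $N$ such that
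\begin{equation}\label{coset}
g^N\in\mathcal M,\qquad g^N\xi+H\subset Y.
\end{equation}

Let $Q$ be a power of $q$ lying in $U$, and set $L=Q\,[\G:\Gamma]$. The monomials of $g^Q$ correspond to elements of a single coset of $\Gamma$, so $g^L\in\mathcal B$. Let us show that $g^LH=H$. It suffices to prove that $cg^L\in H^\perp$ implies $c\in H^\perp$. By integrality, $g^L$ divides in $\mathcal B$ some non-zero $f(T^M)\in\F_p[T^M]$, so $cf(T^M)\in H^\perp$. Fix $\beta\in\F_q^\times$. For $x\in X$, set $\varphi(x)=\lambda_c(\beta[x])$ if $(\beta,\pi(x))\in\Lambda$, and $\varphi(x)=0$ otherwise. Then $f(S^M)\varphi$ is a locally constant function of $\pi(x)$, so it is invariant under a power of $S$. Thus $\varphi$ is killed by a non-zero polynomial in $S$ over $\F_p$. As $S$ is invertible, $\varphi$ is invariant under a power of $S$. Since $X$ is reduced, $\varphi$ is constant on fibres. This holds for every $\beta$, so $c\in H^\perp$.

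The points $g^{N+Li}\xi$, $i\geq0$, belong to $\mathcal M\xi$. So there are finitely many cosets $g^{N+Li}\xi+H=g^{Li}(g^N\xi+H)$, and they are contained in $Y$ by \eqref{coset}. If $Y_0$ is their union, then
$$Y=\{\xi,g\xi,\ldots,g^{N-1}\xi\}\cup Y_0\cup gY_0\cup\cdots\cup g^{L-1}Y_0 .$$
The groups $g^jH$ are closed, infinite and stable under $T^M$. This proves the first assertion.

If $H=\TT$, then $\xi$ is disjunctive. Otherwise, let $c\in H^\perp$ be non-zero, and choose $i<i'$ with $g^{N+Li}\xi\equiv g^{N+Li'}\xi$ modulo $H$. Set $c'=c\,(g^{L(i'-i)}-1)\neq0$. Then $\lambda_{c'}(g^{N+Lj}\xi)=0$ for all $j\geq i$, which is the second case of the theorem.

Finally, the two cases exclude each other. In the second case, take a block on which the form does not vanish. Form a word containing it at positions which lie beyond the first term of the progression and cover all residues modulo its difference. This word cannot occur in the expansion of $\xi$. \qed

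\section{Proof of Theorem \ref{entropy}}\label{s3}

We write $\xi=[a]$ in $\TT$, with $a$ as in \eqref{auto} and all letters of $\mathcal S$ occurring in $s$. The function $n\mapsto\PP_g(\xi,n)$ is submultiplicative. By \eqref{count}, it is thus enough to prove that $|W_n(Y)|$ grows exponentially.

A \emph{terminal component} is a minimal non-empty subalphabet stable under $\sigma$, and its letters are called terminal. Replacing $\sigma$ and $d$ by a power, we assume that $\sigma$ is primitive on each terminal component. Through $\tau$, each component then defines a minimal subshift of $\F_q^\Z$.

We call a subset of $\mathbb N$ \emph{thin} if its proportion in intervals of length $\ell$ tends to $0$ uniformly as $\ell\to\infty$. Some iterate of every letter contains a terminal letter. So the proportion of non-terminal letters in the $j$-th iterate of any letter tends to $0$, and the set of $w$ such that $s(w)$ is not terminal is thin.

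\subsection{The case of a non-periodic component}

Assume that some terminal component $\mathcal C$ defines an infinite subshift. The intervals $d^{-j}(w,w+1)$, with $j\geq0$ and $s(w)$ terminal, have a dense union in $\mathbb R_{>0}$. So there is a compact interval $I$ with non-empty interior such that each $kI$, $k\in\K^+$, lies in one of these intervals, and such that $s(w)\in\mathcal C$ for $k=D$.

Let $\mathcal Q$ be the set of powers of $q$ in $\bigcup_jd^jI$. As $\log q/\log d$ is irrational, the exponents of these powers meet every arithmetic progression infinitely often. Hence the set of limit points of $\mathcal Q$ in $\Omega$ is $U$. As $Q\in\mathcal Q$ grows, the position $kQ$ lies deeper and deeper inside an iterate of a terminal letter. The limit points of $S^{kQ}a$ thus belong to a minimal subshift, which is infinite for $k=D$. The product of this subshift with $\Omega$ is a union of minimal sets.

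It follows that $(*)$ holds for $x^*=(a,0)$ and the cover of Lemma \ref{cover}, and that the sequences in $Z_D$ are not periodic. Proposition \ref{key} and Lemma \ref{size}(ii) give $|W_n(Y)|^2\geq p^{\lfloor n/M\rfloor}$, as required.

\subsection{Gaps in a thin automatic set}

Assume now that all terminal components define periodic subshifts, with common period $P$. The sequence $a(n+P)-a(n)$ is automatic. It vanishes when $n$ and $n+P$ lie in the same iterate of a terminal letter, so its support is thin. This support is infinite, since $\xi\notin K$. The sequence corresponds to $(T^P-1)\xi$, and $W_n((T^P-1)Y)$ is an image of $W_{n+P}(Y)$.

We may therefore assume that $a$ itself has an infinite thin support, and we choose $\sigma$ and $\tau$ for this new sequence. Then $\tau$ vanishes on terminal letters. As $Y_{g^{q-1}}(\xi)\subset Y_g(\xi)$, we may also assume that $g_0=1$.

A letter is \emph{live} if its image under $\tau\sigma^j$ is a non-zero word for infinitely many $j$. Let $\LL$ be the set of $w$ such that $s(w)$ is live. This set is thin, because live letters are not terminal. An integer $w$ is in $\LL$ if and only if one of $dw,\ldots,dw+d-1$ is in $\LL$. Since the support of $a$ is infinite, one of $1,\ldots,d-1$ is in $\LL$.

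\begin{lem}\label{gaps}
There exist $b,e\geq1$ and a sequence of positive integers $u_t=\alpha d^{et}+\alpha'$, $t\geq0$, with $\alpha,\alpha'\in\mathbb Q$ and $\alpha>0$, having the following properties.
\begin{enumerate}
\item[(i)] We have $u_t\notin\LL$. The word $s(u_t+1)\cdots s(u_t+b)$ consists of live letters and does not depend on $t$.
\item[(ii)] The interval $(u_t+b,\,u_t+b+d^t]$ does not meet $\LL$.
\item[(iii)] Every $d$-automatic sequence is ultimately periodic along $(u_t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $w\geq1$ with $w\in\LL$ and $w+1\notin\LL$. Let $w_i$ be the largest element of $\LL$ in $[wd^i,(w+1)d^i)$. Then $\lfloor w_{i+1}/d\rfloor=w_i$, and the $d^i$ integers following $w_i$ are not in $\LL$.

Let $b'$ bound the number of consecutive integers in $\LL$. For large $i$, the word $s(w_i-b')\cdots s(w_i)$ determines the last base-$d$ digit of $w_{i+1}$, and hence the corresponding word for $i+1$. So these words and digits are periodic for $i\geq i_0$, with some period $e$. The base-$d$ expansion of $w_{i_0+et}$ is thus a fixed word followed by $t$ copies of another word. Let $b$ be the length of the run of elements of $\LL$ ending at $w_{i_0}$. Then $u_t=w_{i_0+et}-b$ has the required properties.
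\end{proof}

\begin{lem}\label{place}
Let $\mathcal U_1,\ldots,\mathcal U_R$ be subsequences of $(u_t)$ along arithmetic progressions. There exist $u^{(l)}\in\mathcal U_l$, powers $G_l,G_l'$ of $q$, and a non-empty open interval $I\subset(b+2,b+3)$ with the following properties. Set $\Theta_l=D(b+3)\bigl(1+\sum_{i<l}(G_i+G_i')\bigr)$. Then, for all $x\in I$ and all $l$:
\begin{enumerate}
\item[(i)] $u^{(l)}<x(k_*G_l'+DG_l)<u^{(l)}+1$, and $(u^{(l)}+b,\,u^{(l)}+1+\Theta_l]$ does not meet $\LL$;
\item[(ii)] for $(k,k')\in\K^2$ other than $(0,0)$ and $(k_*,D)$, the distance from $x(kG_l'+k'G_l)$ to $\LL$ exceeds $\Theta_l+1$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat $l=1,\ldots,R$ in turn, shrinking $I$ at each step. For $(k,k')$ as in (ii), we have
$$x(kG'+k'G)=\frac k{k_*}\,x(k_*G'+DG)+c_{k,k'}\,xG,\qquad c_{k,k'}=k'-\frac{kD}{k_*},$$
and $0<|c_{k,k'}|\leq D^2$. Set $\rho=\Theta_l+2D^2+2$. As $\LL$ is thin, every large enough power $G$ of $q$ has the following property. For every integer $u$, there is $y\in GI$ such that all the numbers $ku/k_*+c_{k,k'}y$ are at distance greater than $\rho$ from $\LL$. Indeed, the unsuitable $y$ form a set of measure $o(G)$, uniformly in $u$.

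We fix such a $G$ and set $\rho'=D^2(b+3)G+\rho$. The set of suitable $y$ depends only on the sets $(\LL-ku/k_*)\cap[-\rho',\rho']$, $k\in\K$. These sets form a $d$-automatic function of $u$. By Lemma \ref{gaps}(iii), one value of $y$ is suitable for all $u$ in a subsequence of $\mathcal U_l$ along an arithmetic progression.

As $\log d/\log q$ is irrational, we can choose an arbitrarily large $u$ in this subsequence and a power $G'$ of $q$ such that
$$x=\frac{u+1/2}{k_*G'+DG}\in I,\qquad|xG-y|<1 .$$
Then $x(kG'+k'G)$ differs from $ku/k_*+c_{k,k'}y$ by at most $2D^2$. Together with Lemma \ref{gaps}(ii), this shows that (i) and (ii) hold at $x$, and hence in a neighbourhood of $x$.
\end{proof}

\subsection{End of the proof of Theorem \ref{entropy}}

Since $p\nmid d$, the powers of $d^e$ are dense in an open subgroup of $\Z_p^\times$. Hence the closure of $\{u_t\}$ in $\Z_p$ contains $u_0+p^f\Z_p$ for some $f\geq0$. Let $n\geq1$, set $R=\lceil n/p^f\rceil$, and fix a power $p^\nu\geq n$. The sequence $u_t$ is periodic modulo $p^\nu$. So we may apply Lemma \ref{place} in such a way that
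\begin{equation}\label{cong}
u^{(l)}\equiv u_0+p^fl\pmod{p^\nu},\qquad1\leq l\leq R.
\end{equation}

The integers $j$ for which $\tau\sigma^j(s(u_0+1))$ is non-zero form an infinite, ultimately periodic set. We can thus choose a large such $j$ and a power $Q$ of $q$ with $Q/d^j\in I$. We take $j$ so large that $d^j\geq p^\nu$ and that $\tau\sigma^j$ sends every letter which is not live to a zero word. Then $a$ vanishes on $[wd^j,(w+1)d^j)$ for all $w\notin\LL$. By Lemma \ref{gaps}(i), there is a non-zero $\Psi\in A[1/T]$, independent of $l$, such that
$$\sum_{(u^{(l)}+1)d^j\leq i<(u^{(l)}+b+1)d^j}a(i)T^{-i-1}=T^{-u^{(l)}d^j}\,\Psi .$$

For $E\subset\{1,\ldots,R\}$, we set $N_E=Q\bigl(1+\sum_{l\in E}(G_l+G_l')\bigr)$. We also set $y_l=Q(k_*G_l'+DG_l)$. As $g(0)\neq0$, the element $T$ is invertible modulo $g^Q$. We claim that
\begin{equation}\label{sum}
\lfloor g^{N_E}\xi\rfloor\equiv\lfloor g^Q\xi\rfloor-g_{k_*}g_D\,\Psi\sum_{l\in E}T^{\,y_l-u^{(l)}d^j}\pmod{g^Q},
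\end{equation}
where $\xi=\sum_{i\geq0}a(i)T^{-i-1}$ is now viewed in $K_\infty$.

Let $l=\max E$ and $N'=N_{E\setminus\{l\}}$. Then $g^{N_E}$ is the sum over $(k,k')\in\K^2$ of the terms $g_kg_{k'}\,g^{N'}T^y$, where $y=Q(kG_l'+k'G_l)$. The polynomial $g^{N'}$ has constant term $1$, and its other exponents lie between $Q>(b+2)d^j$ and $\Theta_ld^j$. Set $\xi_y=\sum_{i<y}a(i)T^{-i-1}$, so that $\lfloor T^y\xi\rfloor=T^y\xi_y$. There are three cases.
\begin{itemize}
\item The pair $(0,0)$ contributes $\lfloor g^{N'}\xi\rfloor$.
\item For a pair as in Lemma \ref{place}(ii), we have $\xi_{y+i}=\xi_y$ for every exponent $i$ of $g^{N'}$. So $\lfloor g^{N'}T^y\xi\rfloor=g^{N'}T^y\xi_y$, which is divisible by $g^Q$.
\item For the pair $(k_*,D)$, we have $y=y_l$. By Lemma \ref{place}(i), $\xi_{y+i}=\xi_y+T^{-u^{(l)}d^j}\Psi$ for every non-zero exponent $i$ of $g^{N'}$. Hence
$$\lfloor g^{N'}T^y\xi\rfloor=g^{N'}T^y\bigl(\xi_y+T^{-u^{(l)}d^j}\Psi\bigr)-T^{\,y-u^{(l)}d^j}\Psi .$$
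\end{itemize}
Formula \eqref{sum} follows by induction on $|E|$.

Let $v$ be the largest integer such that $g^v$ divides $\Psi$ in $A[1/T]$. We have $v<bd^j$, so $v+n\leq Q$. There is a root $\zeta$ of $g$ at which $\Psi/g^v$ vanishes to smaller order than $g$. Write $T=\zeta(1+z)$, and set $z'=(1+z)^{-p^fd^j}-1$. This power series in $z$ has order $p^f$. Since $p^\nu$ divides $y_l$, the congruence \eqref{cong} gives
$$T^{\,y_l-u^{(l)}d^j}\equiv\zeta_l\,(1+z)^{-u_0d^j}(1+z')^l\pmod{z^n},$$
with non-zero constants $\zeta_l$. As $p^f(R-1)<n$, these $R$ series are linearly independent modulo $z^n$.

So, for $E\neq E'$, the difference of the two sums in \eqref{sum} vanishes at $\zeta$ to order less than $n$. Its product with $\Psi$ is then divisible by $g^v$ but not by $g^{v+n}$. In other words, the $2^R$ polynomials
$$\lfloor g^{N_E}\xi\rfloor=\sum_{i<N_E}\varepsilon_i\,g^{N_E-1-i}$$
have the same last $v$ digits in base $g$, and pairwise distinct blocks of $n$ preceding digits. These are blocks of the expansion of $\xi$. Therefore $\PP_g(\xi,n)\geq2^{n/p^f}$, which completes the proof. \qed

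\section{Proof of Corollary \ref{criterion} and Corollary \ref{cobham}}\label{s4}

\begin{proof}[Proof of Corollary \ref{criterion}]
We use the notation of Section \ref{s2}, with $m$ dividing $m_\sigma$. Let $Q\in U$ be a power of $p$. The group $\Gamma$ contains an element with second coordinate $m_gQ$. This integer is prime to $dm$, so it generates a dense subgroup of $\Omega$. Hence $\Gamma$ and $\Lambda$ project onto $\Omega$.

Let $c\in H^\perp$. As $q=p$, we have $\lambda_c(\beta[x])=\beta\lambda_c([x])$, so $\lambda_c([x])$ is constant on every fibre of $X$. It follows that $i\mapsto\lambda_c(T^i\xi)$ is periodic. If $c\neq0$, this is a linear recurrence which makes $a$ ultimately periodic, hence periodic. Thus $H=\TT$, and we conclude by \eqref{coset}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cobham}]
Over a finite field, the $d$-automatic sequences are the $d$-regular ones, and these are closed under sums and Cauchy products \cite[Chapter 16]{AS}. They are also closed under shifts and include the ultimately periodic sequences. So the $d$-automatic series form a $K$-algebra, and Theorem \ref{entropy} applies to each of its irrational elements.
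\end{proof}

\section{Examples}\label{s5}

\subsection{Applications of Theorem \ref{main}}

Let $t(n)\in\{0,1\}$ be the parity of the sum of the binary digits of $n$.

\begin{prop}
Let $p$ be odd and let $g\in\F_p[T]$ be non-constant. The Thue--Morse series $\xi=\sum_{n\geq0}t(n)T^{-n-1}\in\F_p((1/T))$ is disjunctive in base $g$ if and only if $g(-T)\neq\pm g(T)$. Under this condition, the Rudin--Shapiro and paperfolding series are also disjunctive in base $g$.
\end{prop}

\begin{proof}
The condition means that $m_g$ is odd. The three sequences are codings of the fixed points $011010\cdots$, $0102\cdots$ and $01210\cdots$ of the primitive substitutions
$$(0,1)\mapsto(01,10),\qquad(0,1,2,3)\mapsto(01,02,31,32),\qquad(0,1,2,3)\mapsto(01,21,03,23).$$
In each case $d=2$ and $m_\sigma$ divides $4$, so Corollary \ref{criterion} applies.

Conversely, suppose that $g^2\in\F_p[T^2]$. The relation $t(2i)+t(2i+1)=1$ gives $\lambda_{1+T}(g^{2N}\xi)=g(1)^{2N}$. So the form $\lambda_c$ with $c=(1+T)(g^2-g(1)^2)$ vanishes at $g^{2N}\xi$ for all $N$. As at the end of Section \ref{s2}, the series $\xi$ is not disjunctive.
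\end{proof}

For $g=T+1$, the digit $\varepsilon_N$ is the coefficient of $T^{-1}$ in $(T+1)^N\xi$. Hence, for every odd prime $p$, every finite word over $\F_p$ occurs in the sequence
$$\sum_{n=0}^N\binom Nn\,t(n)\bmod p,\qquad N\geq0 .$$

\subsection{The case where $p$ divides $d$}

Let $\xi=\sum_{i\geq0}T^{-d^i}$. This series is $d$-automatic and irrational. Assume that $p\mid d$, and let $Q=p^k$. The exponents of $\xi$ lie in at most $k+1$ classes modulo $Q$. Write $N=N_0+QN_1$ with $0\leq N_0<Q$. Then $W_{DQ}(g^N\xi)$ is determined by $N_0$ and by $W_{2DQ}(g^{QN_1}\xi)$, and the latter vector is supported on the same classes. Therefore
$$\PP_g(\xi,p^k)\leq p^kq^{2D(k+1)}.$$
The complexity is polynomial in every base. So Theorem \ref{entropy} fails for every $d$ divisible by $p$, and not only for the powers of $p$.

\subsection{Bases divisible by $T$}

Let $\xi$ be the same series, with $d\geq2$ arbitrary, and let $g=T(T+1)$. Let $Q$ be a power of $p$. The term $T^{-d^i}$ contributes to $W_Q(g^N\xi)$ only if $N<d^i\leq2N+Q$. For $N\geq Q$, there are at most two such terms. Each contributes $Q$ consecutive coefficients of $(1+T)^N$. The identity $(1+T)^{N_0+QN_1}=(1+T)^{N_0}(1+T^Q)^{N_1}$ leaves at most $p^2Q^2$ possibilities for such a block. The complexity of $\xi$ in base $g$ is thus polynomial, and the condition $g(0)\neq0$ cannot be removed from Theorem \ref{entropy}.

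\end{document}
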